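\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\dif}[1]{\,\mathrm{d}{#1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\jap}[1]{\langle #1 \rangle}
\allowdisplaybreaks

\title[Inverse stability with unrelated initial conditions]{Sharp inverse stability for hyperbolic equations with unrelated initial conditions}
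\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the potential, the initial position and the initial velocity of a wave equation from the lateral Cauchy data of one solution. Ma proved Lipschitz stability when one initial position is positive and the differences of the initial conditions obey a pointwise elliptic inequality. In dimension $n\geq2$ we remove both hypotheses by adding to the Dirichlet datum one fixed function, which is independent of the unknowns and can be arbitrarily small. The initial conditions are then Lipschitz stable in $H^1$, and the potential in $H^{-\sigma}$ for every $\sigma>1/2$, once the observation time exceeds the longest chord of the domain. The exponent is sharp: the estimate fails for $\sigma=1/2$, whatever the Dirichlet datum. For a general Dirichlet datum even uniqueness fails, already when both initial positions equal $1$. We also prove Ma's estimate, under his two hypotheses, for all times above half the longest chord. Both time thresholds are optimal for convex domains.
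\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a smoothly bounded, relatively compact domain $\Omega\subset\Rn$ with outer unit normal $\nu$. With $\square:=\partial_t^2-\Delta$, consider the problem
\begin{equation}\label{eq:1}
\left\{\begin{aligned}
(\square+q(x))u&=0 &&\text{in } Q_T:=(0,T)\times\Omega,\\
u&=g &&\text{on } \Sigma_T:=(0,T)\times\partial\Omega,\\
u=a,\ \partial_tu&=b &&\text{on } \{0\}\times\Omega,
\end{aligned}\right.
\end{equation}
with real data. Throughout, $m\geq\max\{\lceil n/2\rceil+2,4\}$ is an integer, and $u_j\in H^m(Q_T)$, $j=1,2$, solves \eqref{eq:1} with data $(q_j,a_j,b_j,g_j)$, where $q_j\in C^1(\Ob)$. We want to bound the differences of the potentials and of the initial conditions by one of the quantities
\[
\cD_k:=\norm{u_1-u_2}_{H^{k+1}(\Sigma_T)}+\norm{\partial_\nu(u_1-u_2)}_{H^k(\Sigma_T)}.
\]

When the two solutions have the same initial conditions, the standard tool is the method of Bukhgeim and Klibanov \cite{BK}. It gives Lipschitz stability for the potential \cite{Ya,IY} under the condition
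\begin{equation}\label{eq:pos}
|a_2|\geq M^{-1}\quad\text{in }\Omega .
\end{equation}
Stefanov and Uhlmann \cite{SUa} found sharp observation times for the related source and sound speed problems. For unknown initial conditions, Cipolatti and Yamamoto \cite{CY} used additional interior observations. Ma \cite{Ma} used the lateral data alone, together with the following assumption.

\begin{asm}\label{asm}
At every point of $\Omega$,
\begin{subequations}
\begin{align}
|\Delta(a_1-a_2)|&\leq M\big(|a_1-a_2|+|\nabla(a_1-a_2)|\big),\label{eq:asa}\\
|\Delta(b_1-b_2)|&\leq M\big(|b_1-b_2|+|\nabla(b_1-b_2)|\big).\label{eq:asb}
\end{align}
\end{subequations}
\end{asm}

Under \eqref{eq:pos}, Assumption \ref{asm} and a priori bounds, \cite[Theorem 1.1]{Ma} gives
\begin{equation}\label{eq:Ma}
\norm{q_1-q_2}_{L^2(\Omega)}+\norm{a_1-a_2}_{H^1(\Omega)}+\norm{b_1-b_2}_{H^1(\Omega)}\leq C\cD_2
\end{equation}
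for $T\geq40(\diam\Omega+2)^3$. Assumption \ref{asm} is strong: by elliptic unique continuation, it forces initial conditions that agree near $\partial\Omega$ to agree everywhere. The recent stability results for a sound speed together with an initial source also restrict the unknowns, by a pointwise comparison \cite{MZ}, a constitutive relation \cite{Mo}, or a piecewise constant structure \cite{KL}.

Other works avoid \eqref{eq:pos}, for vanishing initial conditions. The whole Dirichlet-to-Neumann map determines $q$ \cite{RSy}, with H\"older stability \cite{Su} of exponent close to $1$ \cite{BY}. Finitely many inputs give Lipschitz stability in a finite-dimensional space of potentials \cite{BJY}. Lipschitz estimates in norms taken behind a wave front are known for two opposite plane waves \cite{RSa} and, for time-dependent potentials, for a one-parameter family of waves \cite{FO}. Finally, a single specially designed source gives uniqueness for a metric \cite{HLO} and for a potential \cite{FK}.

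Our main result shows that a single input gives Lipschitz stability for all three unknowns, with neither \eqref{eq:pos} nor Assumption \ref{asm}. Let $L_\Omega\leq\diam\Omega$ be the length of the longest line segment in $\Ob$. We extend functions on $\Omega$ by zero, and write $\norm{\cdot}_{-\sigma}$ for the norm of $H^{-\sigma}(\Rn)$.

\begin{thm}\label{thm:1}
Let $n\geq2$ and $T>L_\Omega$. There is a function $g_*\in H^m(\Sigma_T)$, vanishing near $t=0$ and depending only on $\Omega,T,m$, with the following property. Let $M>0$, let the data of $u_2$ satisfy the compatibility conditions up to order $m$, and let
\begin{equation}\label{eq:apr}
\max_{j=1,2}\norm{q_j}_{C^{2m-2}(\Ob)}+\norm{a_2}_{H^{m+1}(\Omega)}+\norm{b_2}_{H^m(\Omega)}+\norm{g_2-g_*}_{H^{m+1}(\Sigma_T)}\leq M.
\end{equation}
\begin{enumerate}
\item For every $\sigma>1/2$ there is $C=C(\Omega,T,m,M,\sigma)$ such that
\begin{equation}\label{eq:main}
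\norm{q_1-q_2}_{-\sigma}+\norm{a_1-a_2}_{H^1(\Omega)}+\norm{b_1-b_2}_{H^1(\Omega)}\leq C\cD_m.
\end{equation}
\item If moreover \eqref{eq:pos} holds and $\norm{\Delta(a_1-a_2)}_{L^2(\Omega)}\leq M\norm{a_1-a_2}_{H^1(\Omega)}$, then \eqref{eq:Ma} holds with $C=C(\Omega,T,m,M)$.
\end{enumerate}
\end{thm}

\begin{rem}
Applying the theorem to $u_j/\varepsilon$ shows that $\varepsilon g_*$ works as well, for every $\varepsilon>0$. So any compatible input in $H^{m+1}(\Sigma_T)$ becomes admissible after an arbitrarily small change in $H^m(\Sigma_T)$. Part (1) includes zero initial conditions, and by interpolation it gives $\norm{q_1-q_2}_{L^2(\Omega)}\leq C\cD_m^\vartheta$ for $0<\vartheta<\frac{4m-4}{4m-3}$. Part (2) keeps the norms of \cite{Ma}, drops \eqref{eq:asb}, and replaces \eqref{eq:asa} by an integral condition which allows compactly supported differences.
\end{rem}

\begin{rem}\label{rem:fin}
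The quantity $\cD_m$ is finite in the natural class. If the data of $u_1$ satisfy the same hypotheses as those of $u_2$, then \eqref{eq:reg} below, applied to $u_1-u_2$, gives
\[
\cD_m\leq C\big(\norm{q_1-q_2}_{C^m}+\norm{a_1-a_2}_{H^{m+1}}+\norm{b_1-b_2}_{H^m}+\norm{g_1-g_2}_{H^{m+1}}\big).
\]
\end{rem}

It would be preferable to have \eqref{eq:Ma} itself without structural hypotheses. Our second result shows that this is impossible near every solution, and that the range $\sigma>1/2$ is exact.

\begin{thm}\label{thm:2}
Let $n\geq1$, $T>0$ and $q_2\in C^m(\Ob)$, and let $u_2\in H^m(Q_T)$ be any solution with potential $q_2$. There is a sequence of solutions $u_1$, with $g_1=g_2$ and $0\neq q_1-q_2\in C_c^\infty(\Omega)$, along which
\[
(q_1-q_2,\,a_1-a_2,\,b_1-b_2)\to0\ \text{ in } C^\infty(\Ob)\times H^{m+1}(\Omega)\times H^m(\Omega),
\qquad\frac{\cD_m}{\norm{q_1-q_2}_{-1/2}}\to0.
\]
If $a_2=b_2=0$, then also $a_1=b_1=0$.
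\end{thm}

The condition on the input in Theorem \ref{thm:1} cannot be omitted either. For $0\leq\theta\in C_c^\infty(\Omega)$, the static solutions $u_2=1$ and $u_1=1+\theta$, with $q_2=0$ and $q_1=\Delta\theta/(1+\theta)$, have the same lateral data. This elementary example violates only \eqref{eq:asa}. It is less obvious that uniqueness can fail when only \eqref{eq:asb} is violated, since the initial velocity plays no role if one measures on $(-T,T)$, see \cite[Theorem 2.1]{SUa}.

\begin{thm}\label{thm:3}
Let $n\geq1$ and let $B\subset\Rn$ be an open ball. There are $0\neq q_1\in C_c^\infty(B)$ and $u_1,u_2\in C^\infty([0,\infty)\times\Rn)$ such that
\[
(\square+q_1)u_1=\square u_2=0,\qquad u_1(0,\cdot)=u_2(0,\cdot)=1,\qquad u_1=u_2\ \text{ in }[0,\infty)\times(\Rn\setminus B).
\]
\end{thm}

Thus, for a general input, none of \eqref{eq:pos}, \eqref{eq:asa}, \eqref{eq:asb} can be deleted from Ma's theorem. The observation time, however, can be made optimal.

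\begin{thm}\label{thm:4}
Let $n\geq1$, $T>L_\Omega/2$ and $\norm{q_1}_{C^1(\Ob)}+\norm{u_2}_{H^m(Q_T)}\leq M$. Under \eqref{eq:pos} and Assumption \ref{asm}, the estimate \eqref{eq:Ma} holds with $C=C(\Omega,T,m,M)$.
\end{thm}

\begin{rem}
The bound on $u_2$ is the one used in the proof in \cite{Ma}, whose index $s$ is our $m-1$. For convex $\Omega$ the thresholds $L_\Omega$ and $L_\Omega/2$ cannot be lowered, see Remark \ref{rem:T}. Theorem \ref{thm:1} asks for more smoothness than \cite{Ma}, and we do not prove it for $n=1$. Since $g_*$ contains waves of infinitely many directions, it does not address fixed angle scattering.
\end{rem}

The idea of superposing countably many wave packets in one source comes from Feizmohammadi and Kian \cite{FK}, and the packets are those of Rakesh and Symes \cite{RSy}. Two further ingredients lead to a Lipschitz estimate. First, we choose the amplitudes by discretizing the $L^2$ norm of the X-ray transform. The squared norm of $g_*$ is then controlled by the same quadratic form evaluated at the surface measure of $\partial\Omega$, so nearly tangent rays cause no loss. Second, we bound every error term, including those due to the unknown initial conditions, by the data and a small multiple of $\norm{q_1-q_2}_{-3/4}$. In Theorem \ref{thm:2} we compensate a change of coefficient by a change of initial data, as Stefanov and Uhlmann \cite{SUb} did for the linearized sound speed problem, and combine this with an averaging argument. Theorem \ref{thm:4} is obtained by adapting the scheme of \cite{SUa}.

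Section \ref{sec:2} estimates the initial conditions in terms of the data and a weak norm of $q_1-q_2$. Theorem \ref{thm:1} is proved in Section \ref{sec:3}, Theorems \ref{thm:2} and \ref{thm:3} in Section \ref{sec:4}, and Theorem \ref{thm:4} in Section \ref{sec:5}.

\section{Preliminaries}\label{sec:2}

From now on we write $\jap\xi:=(1+|\xi|^2)^{1/2}$ and
\[
P_j:=\square+q_j,\quad w:=u_1-u_2,\quad f:=q_2-q_1,\quad a:=a_1-a_2,\quad b:=b_1-b_2.
\]
Then
\begin{equation}\label{eq:w}
P_1w=fu_2\ \text{ in }Q_T,\qquad \partial_t^2w(0,\cdot)=(\Delta-q_1)a+fa_2\ \text{ in }\Omega.
\end{equation}

\subsection{Regularity}
We use the following result of Lasiecka, Lions and Triggiani \cite{LLT}. Let $k\geq1$ and $\norm q_{C^{k-1}(\Ob)}\leq M$. For data compatible up to order $k-1$, the solution of the Dirichlet problem for $(\square+q)z=F$ satisfies
\begin{multline}\label{eq:reg}
\sum_{j=0}^k\norm{\partial_t^jz}_{C([0,T];H^{k-j}(\Omega))}+\norm{\partial_\nu z}_{H^{k-1}(\Sigma_T)}\\
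\leq C\big(\norm F_{H^{k-1}(Q_T)}+\norm z_{H^k(\Sigma_T)}+\norm{z(0)}_{H^k(\Omega)}+\norm{\partial_tz(0)}_{H^{k-1}(\Omega)}\big).
\end{multline}
If $z\in H^k(Q_T)$ vanishes on $\Sigma_T$, the last two terms can be replaced by $\norm z_{H^k(Q_T)}$. Indeed, the compatibility conditions then hold at almost every time, and we can solve in both directions from a time at which the Cauchy data are at most of average size.

Since $m-2\geq\max\{n/2,1\}$, multiplication is continuous from $H^{m-2}(\Omega)\times H^1(\Omega)$ to $H^{3/4}(\Omega)$. By duality,
\begin{equation}\label{eq:prod}
\norm{fh}_{-1}\leq C\norm f_{-3/4}\norm h_{H^{m-2}(\Omega)}.
\end{equation}

\subsection{Observability estimate}
For a compact interval $I$ put $\mathcal E(I):=C(I;L^2)\cap C^1(I;H^{-1})$, where the spatial variable ranges over $\Rn$ or over a torus. Let $\mathcal E:=\mathcal E([0,T])$.

\begin{lem}\label{lem:obs}
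Let $\norm q_{W^{1,\infty}(\Omega)}\leq M$. Let $z\in\mathcal E$ vanish for $x\notin\Ob$, and let $F:=(\square+q)z\in L^2(0,T;H^{-1}(\Rn))$. If $T>L_\Omega$, then
\[
\norm z_{\mathcal E}\leq C(\Omega,T,M)\norm F_{L^2(0,T;H^{-1})}.
\]
If $T>L_\Omega/2$, the same holds with $C\norm{\partial_tz(0)}_{-1}$ added on the right.
\end{lem}

\begin{proof}
Place $\Ob$ in a large flat torus, let $\mathcal O$ be its complement, and extend $q$ to a Lipschitz function. We claim that for $|I|>L_\Omega$ all solutions $y\in\mathcal E(I)$ of $(\square+q)y=0$ satisfy
\begin{equation}\label{eq:gcc}
\norm y_{\mathcal E(I)}\leq C\norm y_{L^2(I\times\mathcal O)}.
\end{equation}
Every geodesic of length $|I|$ meets $\mathcal O$, so for $q=0$ this is the geometric control theorem \cite{RT,BLR}. For general $q$ we recall the usual argument. Duhamel's formula gives \eqref{eq:gcc} with the additional compact term $C\norm y_{L^2(I;H^{-1})}$. Hence the solutions vanishing in $I\times\mathcal O$ form a finite-dimensional space. The same inequality, applied to difference quotients on a slightly shorter interval, shows that this space is invariant under $\partial_t$. An eigenvector has the form $e^{\mu t}h(x)$, where $(-\Delta+q+\mu^2)h=0$ and $h|_{\mathcal O}=0$, so it vanishes by elliptic unique continuation. The space is therefore trivial, and the compact term can be dropped. Finally, \eqref{eq:gcc} is stable under small $L^\infty$ perturbations of $q$, and Lipschitz balls are compact in $L^\infty$. So the constant is uniform.

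Let $T>L_\Omega$, and let $z'$ solve $(\square+q)z'=F$ with zero initial data. The energy estimate bounds $\norm{z'}_{\mathcal E}$, and $y=z-z'$ equals $-z'$ over $\mathcal O$, so \eqref{eq:gcc} gives the result. If $T>L_\Omega/2$, give $z'$ the initial data $(0,\partial_tz(0))$ instead. The even extension of $y$ is then a solution, and we take $I=[-T,T]$.
\end{proof}

\subsection{Estimate of the initial conditions}

\begin{prop}\label{prop:ab}
Let $\norm{q_1}_{C^1(\Ob)}+\norm{u_2}_{H^m(Q_T)}\leq M$. If $T>L_\Omega$, then
\begin{equation}\label{eq:ab}
\norm w_{C^1([0,T];H^1(\Omega))}+\norm w_{C^2([0,T];L^2(\Omega))}\leq C\big(\cD_2+\norm f_{-3/4}\big).
\end{equation}
If $T>L_\Omega/2$, the same holds with $C(\norm a_{H^1(\Omega)}+\norm b_{H^1(\Omega)})$ added on the right.
\end{prop}

\begin{proof}
Extend $w|_{\Sigma_T}$ boundedly to a function in $H^3((-1,T)\times\partial\Omega)$ vanishing near $t=-1$. Let $G$ solve $\square G=0$ with these Dirichlet values and zero data at $t=-1$. For $k=3$, the left side of \eqref{eq:reg} for $G$ is at most $C\cD_2$. Let $z$ be the zero extension of $w-G$, and let $\mathrm dS$ be the surface measure of $\partial\Omega$. As $w-G$ vanishes on $\Sigma_T$, we have $z\in H^2(0,T;H^1(\Rn))\cap H^3(0,T;L^2(\Rn))$ and
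\begin{equation}\label{eq:z}
P_1z=F:=\mathbf 1_\Omega(fu_2-q_1G)+\partial_\nu(w-G)\dif S\quad\text{in }(0,T)\times\Rn.
\end{equation}
By \eqref{eq:prod} and the trace theorem,
\[
\norm F_{H^2(0,T;H^{-1})}\leq C(\cD_2+\norm f_{-3/4}).
\]
The equation shows that $\partial_t^jz\in\mathcal E$ for $j=0,1,2$, and Lemma \ref{lem:obs} bounds these three functions in $\mathcal E$. The $H^1$ bounds follow from
\[
(1-\Delta)\partial_t^jz=\partial_t^jF-\partial_t^{j+2}z+(1-q_1)\partial_t^jz,\qquad j=0,1,
\]
whose right side is now bounded in $C([0,T];H^{-1})$. For $T>L_\Omega/2$ we also need $\norm{\partial_t^{j+1}z(0)}_{-1}$ for $j\leq2$. By the same identity at $t=0$, these are controlled by the norm of $F$ and by
\[
\norm{z(0)}_{H^1}+\norm{\partial_tz(0)}_{H^1}\leq\norm a_{H^1(\Omega)}+\norm b_{H^1(\Omega)}+C\cD_2.\qedhere
\]
\end{proof}

\section{Simultaneous recovery}\label{sec:3}

In this section $n\geq2$ and $T>L_\Omega$. We fix $L\in(L_\Omega,T)$.

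\subsection{The amplitudes}
The first lemma lets a pulse cross all chords of a given direction within time $L$, even if $\Omega$ is not convex.

\begin{lem}\label{lem:tau}
For each $\omega\in\mathbb S^{n-1}$ there is $\tau\in C^\infty(\Ob)$ with $\omega\cdot\nabla\tau=1$ and $0\leq\tau\leq L$.
\end{lem}

\begin{proof}
Write $x=y+r\omega$ with $y\in\omega^\perp$, and fix $y_0$. Every interval of length $(L+L_\Omega)/2$ contains some $r$ with $y_0+r\omega\notin\Ob$. We can thus choose successively $r_0<\dots<r_N$ such that $y_0+r_i\omega\notin\Ob$, $(L-L_\Omega)/2\leq r_{i+1}-r_i\leq L$, and $r_0<\omega\cdot x<r_N$ on $\Ob$. For $y$ near $y_0$ the points $y+r_i\omega$ remain outside $\Ob$. The function equal to $r-r_i$ for $r_i<r<r_{i+1}$ is therefore smooth on the corresponding part of $\Ob$, and has both properties there. A partition of unity in $y$ preserves both.
\end{proof}

\begin{prop}\label{prop:amp}
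There are directions $\omega_k\in\mathbb S^{n-1}$, real functions $A_k\in C^\infty(\overline{Q}_T)$ and numbers $\beta_k>0$, $k\geq1$, and a partition of the positive integers into consecutive nonempty finite blocks $K_1,K_2,\dots$, such that:
\begin{enumerate}
\item $(\partial_t+\omega_k\cdot\nabla)A_k=0$, $\norm{A_k}_{L^2(\Sigma_T)}=1$, and all $A_k$ vanish for $t$ outside a fixed compact subset of $(0,T)$;
\item $\sum_k\beta_k^2<\infty$;
\item for all $f\in L^2(\Omega)$ and $\ell\geq1$, the numbers $J_k:=\beta_k\int_{Q_T}fA_k^2$ satisfy
\begin{equation}\label{eq:frame}
S_\ell:=\int_{|\xi|\leq2^\ell}\frac{|\hat f(\xi)|^2}{\jap\xi}\dif\xi\leq C\ell^3\sum_{k\in K_\ell}|J_k|^2+C4^{-\ell}\norm f_{-3/4}^2.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Take a real radial function $\psi(|\cdot|)\in C_c^\infty(\R^{n-1})$, supported in the unit ball, with $\int\psi^2=1$. Let $\Psi(|\cdot|)$ be the Fourier transform of $\psi^2$. It decays rapidly, and $\Psi\geq\cos1$ on $[0,1]$. For a line $\gamma=y+\R\omega$ put
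\[
\psi_{\ell,\gamma}(x):=2^{\ell(n-1)/2}\psi\big(2^\ell\dist(x,\gamma)\big).
\]
Let $\mu\in H^{-3/4}(\Rn)$ be a finite measure supported in $\Ob$. Plancherel's theorem in $\omega^\perp$, followed by integration in $\omega$, gives
\begin{equation}\label{eq:xray}
\mathcal I_\ell(\mu):=\int_{\mathbb S^{n-1}}\int_{\omega^\perp}\Big|\int\psi_{\ell,y+\R\omega}^2\dif\mu\Big|^2\dif y\dif\omega
=c_n\int_\Rn\Psi(2^{-\ell}|\xi|)^2\,\frac{|\hat\mu(\xi)|^2}{|\xi|}\dif\xi.
\end{equation}
Hence $S_\ell\leq C\mathcal I_\ell(f\dif x)$. The surface measure satisfies $\int_{|\xi|\leq R}|\widehat{\mathrm dS}|^2\leq CR$ for $R\geq1$, see \cite[Theorem 7.1.26]{Ho}. So it belongs to $H^{-3/4}(\Rn)$, and summation over dyadic shells in \eqref{eq:xray} gives $\mathcal I_\ell(\mathrm dS)\leq C\ell$.

Only a compact set of lines contributes to $\mathcal I_\ell$, and $\gamma\mapsto\psi_{\ell,\gamma}^2$ is continuous into $C^1(\Ob)$. Moreover $|\int h\dif\mu|\leq C\norm\mu_{-3/4}\norm h_{C^1(\Ob)}$. A sufficiently fine Riemann sum therefore provides finitely many lines $\gamma_k$ and weights $p_k>0$, $k\in K_\ell$, such that, with $\psi_k:=\psi_{\ell,\gamma_k}$,
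\begin{equation}\label{eq:quad}
\bigg|\mathcal I_\ell(\mu)-\sum_{k\in K_\ell}p_k\Big|\int\psi_k^2\dif\mu\Big|^2\bigg|\leq4^{-\ell}\norm\mu_{-3/4}^2
\end{equation}
for all such $\mu$. Let $\omega_k$ be the direction of $\gamma_k$, and $\alpha_k:=\norm{\psi_k}_{L^2(\partial\Omega)}$. If $\alpha_k=0$, then $\psi_k=0$ on $\Ob$ because $\omega_k\cdot\nabla\psi_k=0$. We discard these lines and number the others consecutively.

Choose a real $\chi\in C_c^\infty((0,T-L))$ with $\int\chi^2=1$, and let $\tau_k$ be given by Lemma \ref{lem:tau} for $\omega_k$. For $k\in K_\ell$ set
\[
A_k(t,x):=\alpha_k^{-1}\psi_k(x)\chi(t-\tau_k(x)),\qquad\beta_k:=\ell^{-3/2}p_k^{1/2}\alpha_k^2.
\]
Then (1) is clear. By \eqref{eq:quad} with $\mu=\mathrm dS$ we have $\sum_{k\in K_\ell}\beta_k^2\leq C\ell^{-2}$, which gives (2). Finally $J_k=\ell^{-3/2}p_k^{1/2}\int_\Omega f\psi_k^2$, so \eqref{eq:quad} with $\mu=f\dif x$ gives (3).
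\end{proof}

\subsection{The input}
Put $\phi_k:=t-\omega_k\cdot x$ and $e_k:=e^{i\lambda_k\phi_k}A_k|_{\Sigma_T}$, and define
\begin{equation}\label{eq:g}
g_*:=\sum_{k\geq1}\beta_k\lambda_k^{-m}\re e_k .
\end{equation}
The frequencies are chosen recursively, starting from $\lambda_0=1$. In the estimates below, $\Lambda_k\geq1$ stands for constants that depend only on $\Omega,T,m$, on the objects constructed in Proposition \ref{prop:amp}, and on $\lambda_1,\dots,\lambda_{k-1}$. They do not depend on $M$ or on $\lambda_k,\lambda_{k+1},\dots$. For each $k$ finitely many such constants occur, and we take $\lambda_k$ so large that all of them satisfy
\begin{equation}\label{eq:lam}
\Lambda_k\lambda_k^{-1/4}\leq4^{-k}\lambda_{k-1}^{-m-1}.
\end{equation}
Constants denoted by $C$ may depend on $M$, but not on $k$.

\begin{lem}\label{lem:g}
The series \eqref{eq:g} converges in $H^m(\Sigma_T)$, and
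\begin{equation}\label{eq:bes}
\sum_k\Big|\int_{\Sigma_T}h\,\overline{e_k}\Big|^2\leq C\norm h_{L^2(\Sigma_T)}^2,\qquad h\in L^2(\Sigma_T).
\end{equation}
\end{lem}

\begin{proof}
We have $\norm{e_k}_{L^2}=1$, and $\norm{\lambda_k^{-m}e_k}_{H^m}\leq C\norm{A_k}_{L^2(\Sigma_T)}+\Lambda_k\lambda_k^{-1}\leq C$. For $j<k$, one integration by parts in $t$ gives
\[
|(e_j,e_k)_{L^2}|+|(\lambda_j^{-m}e_j,\lambda_k^{-m}e_k)_{H^m}|\leq\Lambda_k\lambda_k^{-1}\leq4^{-k}.
\]
So both Gram matrices are bounded on square summable sequences. This gives \eqref{eq:bes} and, since $\sum\beta_k^2<\infty$, the convergence.
\end{proof}

Assume now the hypotheses of Theorem \ref{thm:1}. By \eqref{eq:reg}, $\norm{u_2}_{H^m(Q_T)}\leq C$, so Proposition \ref{prop:ab} applies.

\subsection{The response to one packet}

\begin{prop}\label{prop:one}
There are numbers $E_k$ such that
\begin{equation}\label{eq:one}
|J_k|\leq2|E_k|+C4^{-k}\big(\cD_2+\norm f_{-3/4}\big).
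\end{equation}
They satisfy $\sum_k|E_k|^2\leq C\cD_m^2$, and $|E_k|\leq C_k\cD_0$ with $C_k=C_k(\Omega,T,m,M)$.
\end{prop}

\begin{proof}
Fix $k$, and drop it from $\lambda_k,\phi_k,\omega_k,\tau_k,A_k,\beta_k$.

\emph{Step 1: a test function.} We look for $v=e^{-i\lambda\phi}B$ with $B=\sum_{j=0}^{m-1}\lambda^{-j}B_j$, where
\[
B_0=A,\qquad 2i(\partial_t+\omega\cdot\nabla)B_{j+1}=P_1B_j .
\]
For any $h(x)$,
\[
(\partial_t+\omega\cdot\nabla)\big[\chi^{(r)}(t-\tau)h\big]=\chi^{(r)}(t-\tau)\,\omega\cdot\nabla h.
\]
The operator $\omega\cdot\nabla$ has a right inverse which is bounded on each $C^p(\Ob)$: extend to a compactly supported function and integrate along $\omega$. So each $B_j$ can be taken as a finite sum of terms $\chi^{(r)}(t-\tau(x))h_{j,r}(x)$, where $h_{j,r}\in C^{2m-2j}(\Ob)$ is a polynomial expression of degree at most $j$ in $q_1$. Consequently $v$ vanishes near $t=0$ and $t=T$, and
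\begin{equation}\label{eq:wkb}
P_1v=\lambda^{1-m}e^{-i\lambda\phi}P_1B_{m-1},\qquad\norm{\partial_t^rB_j}_{C^2(\overline Q_T)}\leq C\Lambda_k\quad(r\leq m+2).
\end{equation}
By \eqref{eq:w} and Green's formula,
\begin{equation}\label{eq:green}
\lambda^m\int_{Q_T}fu_2v=\lambda^m\int_{Q_T}wP_1v+E_k,\qquad E_k:=\lambda^m\int_{\Sigma_T}(w\,\partial_\nu v-v\,\partial_\nu w).
\end{equation}
Two integrations by parts in $t$, together with \eqref{eq:wkb} and \eqref{eq:ab}, give
\begin{equation}\label{eq:int}
\Big|\lambda^m\int_{Q_T}wP_1v\Big|\leq C\Lambda_k\lambda^{-1}\big(\cD_2+\norm f_{-3/4}\big).
\end{equation}

\emph{Step 2: the boundary term.} The bound $|E_k|\leq C_k\cD_0$ is immediate. Suppose $\cD_m<\infty$. We have $\partial_\nu v=e^{-i\lambda\phi}(i\lambda\,\omega\cdot\nu B+\partial_\nu B)$. Use $\lambda e^{-i\lambda\phi}=i\partial_te^{-i\lambda\phi}$ to turn the powers of $\lambda$ in front of $B$ and $\partial_\nu B$ into time derivatives. The term containing $\partial_\nu B$, and the terms in which a time derivative falls on $B$, can be integrated by parts once more. Also $|B-A|\leq C\Lambda_k\lambda^{-1}$. Hence
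\[
\bigg|E_k-(-i)^m\int_{\Sigma_T}\big(\omega\cdot\nu\,\partial_t^{m+1}w-\partial_t^m\partial_\nu w\big)\overline{e_k}\bigg|\leq C\Lambda_k\lambda^{-1}\cD_m\leq C4^{-k}\cD_m.
\]
Applying \eqref{eq:bes} to $\partial_t^m\partial_\nu w$ and to the components of $\nu\,\partial_t^{m+1}w$, we get $\sum_k|E_k|^2\leq C\cD_m^2$.

\emph{Step 3: decomposition of $u_2$.} Let $u^0$ solve \eqref{eq:1} with data $(q_2,a_2,b_2,g_2-g_*)$. Let $U_j$ solve $P_2U_j=0$ with zero initial data and Dirichlet datum $e_j$. Then
\[
u_2=u^0+\sum_j\beta_j\lambda_j^{-m}\re U_j.
\]
The function $\varrho:=U_k-e^{i\lambda\phi}A$ has zero initial and Dirichlet data, and $P_2\varrho=-e^{i\lambda\phi}P_2A$. The time primitive of this source has $L^2$ norm at most $C\Lambda_k\lambda^{-1}$. The energy estimates for $\varrho$ and for $\int_0^t\varrho$ thus give
\[
\lambda\norm\varrho_{L^2(Q_T)}+\norm\varrho_{H^1(Q_T)}\leq C\Lambda_k.
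\]
By \eqref{eq:reg} and \eqref{eq:lam},
\[
\sum_{j>k}\beta_j\lambda_j^{-m}\norm{U_j}_{H^1(Q_T)}\leq C\sum_{j>k}\Lambda_j\lambda_j^{1-m}\leq C\lambda^{-m-1}.
\]
Collect $u^0$ and the terms with $j<k$ in $u'$. Collect $\beta\lambda^{-m}\re\varrho$ and the terms with $j>k$ in $u''$. Then $u_2=u'+\beta\lambda^{-m}A\cos(\lambda\phi)+u''$ and, using \eqref{eq:reg} for $u'$,
\begin{equation}\label{eq:dec}
\norm{u'}_{H^{m+1}(Q_T)}\leq C\Lambda_k,\qquad\lambda\norm{u''}_{L^2(Q_T)}+\norm{u''}_{H^1(Q_T)}\leq C\Lambda_k\lambda^{-m}.
\end{equation}

\emph{Step 4: the main term.} The left side of \eqref{eq:green} equals $\frac12J_k+\int_\Omega f\Theta$, where
\[
\Theta(x):=\int_0^T\Big(\lambda^mu'v+\lambda^mu''v+\frac\beta2A(B-A)+\frac\beta2ABe^{-2i\lambda\phi}\Big)\dif t.
\]
We claim that
\begin{equation}\label{eq:Th}
\lambda\norm\Theta_{L^2(\Omega)}+\norm{\nabla\Theta}_{L^2(\Omega)}\leq C\Lambda_k.
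\end{equation}
In the first term of $\Theta$, integrating by parts $m+1$ times in $t$ gives the $L^2$ bound. It also bounds the part of the gradient which falls on $e^{-i\lambda\phi}$. For the part which falls on $u'B$ we integrate by parts $m$ times. For the second term we use \eqref{eq:dec} and $\lambda|v|+|\nabla v|\leq C\Lambda_k\lambda$. The third term has $C^1$ norm at most $C\Lambda_k\lambda^{-1}$, and the fourth needs one integration by parts. This proves \eqref{eq:Th}.

By interpolation and \eqref{eq:lam}, $\norm\Theta_{H^{3/4}(\Omega)}\leq C\Lambda_k\lambda^{-1/4}\leq C4^{-k}$. So $|\int_\Omega f\Theta|\leq C4^{-k}\norm f_{-3/4}$, and \eqref{eq:one} follows from \eqref{eq:green} and \eqref{eq:int}.
\end{proof}

\subsection{Lipschitz stability}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Since $k\geq\ell$ for $k\in K_\ell$, the estimates \eqref{eq:frame} and \eqref{eq:one} give
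\begin{equation}\label{eq:S}
S_\ell\leq C\ell^3\sum_{k\in K_\ell}|E_k|^2+C\ell^34^{-\ell}\big(\cD_2^2+\norm f_{-3/4}^2\big),
\end{equation}
with $C$ independent of $\ell$.

For (1) we may assume $1/2<\sigma\leq3/4$. For any integer $N\geq1$,
\[
\norm f_{-\sigma}^2\leq CS_N+C\sum_{\ell>N}2^{-(2\sigma-1)\ell}S_\ell\leq C_{N,\sigma}\cD_m^2+C\sum_{\ell\geq N}\ell^34^{-\ell}\,\norm f_{-\sigma}^2 .
\]
For large $N$ the last term is absorbed. Thus $\norm f_{-3/4}\leq\norm f_{-\sigma}\leq C\cD_m$, and \eqref{eq:ab} at $t=0$ bounds $a$ and $b$.

For (2), the additional hypotheses, \eqref{eq:w} and \eqref{eq:ab} give
\[
\norm f_{L^2}+\norm a_{H^1}+\norm b_{H^1}\leq C\big(\cD_2+\norm f_{-3/4}\big).
\]
Use \eqref{eq:S} for a single $\ell$, now with $|E_k|\leq C_k\cD_0$. This yields
\[
\norm f_{-3/4}^2\leq CS_\ell+C2^{-\ell}\norm f_{L^2}^2\leq C_\ell\cD_2^2+C(2^{-\ell}+\ell^34^{-\ell})\norm f_{L^2}^2.
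\]
Choosing $\ell$ large, we obtain \eqref{eq:Ma}.
\end{proof}

\section{Instability and non-uniqueness}\label{sec:4}

\subsection{Failure at the endpoint}
Fix a real $0\neq\theta\in C_c^\infty(\Omega)$ and put $f_\xi(x):=\theta(x)\cos(\xi\cdot x)$. For large $|\xi|$,
\begin{equation}\label{eq:fxi}
\norm{f_\xi}_{-1/2}\geq c|\xi|^{-1/2},\qquad\norm{f_\xi h}_{H^{-1}(\Omega)}\leq C|\xi|^{-1}\norm h_{H^1(\Omega)}.
\end{equation}
The first bound follows from $\norm{f_\xi}_{L^2}^2\leq\norm{f_\xi}_{-1/2}\norm{f_\xi}_{H^{1/2}}$, and the second from one integration by parts. The next lemma says that no fixed function resonates with all the $f_\xi$.

\begin{lem}\label{lem:av}
Let $R\in L^2(Q_T)$ be real, and let $Y_\xi$ solve $\square Y_\xi=f_\xi R$ in $(0,T)\times\Rn$ with zero initial data. Then $\norm{Y_\xi}_{H^1((0,T)\times\Rn)}=o(|\xi|^{-1/2})$ along some sequence $|\xi|\to\infty$.
\end{lem}

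\begin{proof}
Let $F_t(\tau,\eta)$ be the space-time Fourier transform of $\mathbf 1_{(0,t)}\theta R$. The function $Y_\xi$ is the real part of the solution with source $e^{i\xi\cdot x}\theta R$. So Duhamel's formula gives
\[
\norm{\nabla_{t,x}Y_\xi(t)}_{L^2}^2\leq C\sum_\pm\int_\Rn|F_t(\pm|\eta+\xi|,\eta)|^2\dif\eta.
\]
Integrate over $\rho\leq|\xi|\leq2\rho$, using polar coordinates centered at $-\eta$. Any sphere meets this shell in a set of area at most $C\rho^{n-1}$, and $|\eta+\xi|+|\eta|\geq\rho$ on the shell. Therefore
\[
\rho^{1-n}\int_{\rho\leq|\xi|\leq2\rho}\norm{Y_\xi}_{H^1}^2\dif\xi\leq C\int_0^T\iint_{|\tau|+|\eta|\geq\rho}|F_t(\tau,\eta)|^2\dif\tau\dif\eta\dif t.
\]
The right side tends to $0$ as $\rho\to\infty$ by dominated convergence. Hence the mean of $\norm{Y_\xi}_{H^1}^2$ over the shell is $o(\rho^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\kappa^2:=\norm{q_2}_{L^\infty}+2$ and $D:=\partial_t-\kappa$. Take the sequence of Lemma \ref{lem:av} for $R=D^mu_2$, and set
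\[
\varepsilon:=e^{-|\xi|},\qquad q_1:=q_2-\varepsilon f_\xi,\qquad\delta:=\norm{Y_\xi}_{H^1}+|\xi|^{-1}=o(|\xi|^{-1/2}).
\]
Let $Z_m$ solve $P_1Z_m=f_\xi R$ in $Q_T$ with zero initial and Dirichlet data. If $\theta_1\in C_c^\infty(\Omega)$ equals $1$ on $\supp\theta$, then $P_1(Z_m-\theta_1Y_\xi)=-[\square,\theta_1]Y_\xi-q_1\theta_1Y_\xi$. So $\norm{Z_m}_{H^1(Q_T)}\leq C\delta$.

Write $P_1=D^2+2\kappa D+\mathcal H$ with $\mathcal H:=-\Delta+q_1+\kappa^2$. The inverse $\mathcal H^{-1}\colon H^{-1}(\Omega)\to H_0^1(\Omega)$ is bounded uniformly for large $|\xi|$. For $j=m-1,\dots,0$ define
\[
Z_j:=\mathcal H^{-1}\big(f_\xi D^ju_2-(D+2\kappa)Z_{j+1}\big).
\]
If $P_1Z_{j+1}=f_\xi D^{j+1}u_2$, applying $D$ to this formula gives $DZ_j=Z_{j+1}$, and then $P_1Z_j=f_\xi D^ju_2$. So these identities hold for all $j$. By \eqref{eq:fxi} and induction, $\norm{Z_j}_{H^1(Q_T)}\leq C\delta$. Thus $Z:=Z_0$ satisfies
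\[
P_1Z=f_\xi u_2,\qquad Z|_{\Sigma_T}=0,\qquad\norm{\partial_t^jZ}_{H^1(Q_T)}\leq C\delta\quad(0\leq j\leq m).
\]

Apply elliptic regularity to $(-\Delta+q_1)\partial_t^jZ=f_\xi\partial_t^ju_2-\partial_t^{j+2}Z$ for $j=m-1,\dots,0$. In all of $\Omega$ this gives $\norm Z_{H^{m+1}(Q_T)}\leq C|\xi|^m$. In shrinking neighborhoods of $\partial\Omega$, where $f_\xi=0$, it gives $\norm Z_{H^{m+1}((0,T)\times\mathcal U)}\leq C\delta$ for a fixed boundary collar $\mathcal U$. Let $\theta_2$ be a cutoff in this collar, equal to $1$ near $\partial\Omega$. Then $P_1(\theta_2Z)=[\square,\theta_2]Z$ is $O(\delta)$ in $H^m(Q_T)$. We apply \eqref{eq:reg}, and the comment after it, with $k=m+1$ to $\theta_2Z$ and to $Z$. The result is
\[
\norm{\partial_\nu Z}_{H^m(\Sigma_T)}\leq C\delta,\qquad\norm{Z(0)}_{H^{m+1}(\Omega)}+\norm{\partial_tZ(0)}_{H^m(\Omega)}\leq C|\xi|^m.
\]

Now $u_1:=u_2+\varepsilon Z$ solves $P_1u_1=0$, has $g_1=g_2$, and its data converge as stated. Moreover $\cD_m\leq C\varepsilon\delta$, while $\norm{q_1-q_2}_{-1/2}\geq c\varepsilon|\xi|^{-1/2}$. If $a_2=b_2=0$, then $\theta u_2$ vanishes for small $t$ by finite speed of propagation, and so do all the $Z_j$.
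\end{proof}

\subsection{Non-uniqueness with the same initial position}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By translation and scaling we may assume $\{|x|\leq2\}\subset B$. All functions below are radial, and $r=|x|$. Take a smooth $p\geq0$, $p\neq0$, supported in $1<r<2$. Put $q:=\varepsilon p$ and $H:=-\Delta+q$. If $(H-k^2)y=h$ and $r_0\in[1,2]$, Gr\"onwall's inequality gives
\begin{equation}\label{eq:ode}
\sup_{[1,2]}\big(\jap k|y|+|y'|\big)\leq C\Big(\jap k|y(r_0)|+|y'(r_0)|+\sup_{[1,2]}|h|\Big),
\end{equation}
uniformly for $k\geq0$ and $0\leq\varepsilon\leq1$.

Let $\Phi_0(x,k)$ be the mean of $\cos(k\omega\cdot x)$ over $\omega\in\mathbb S^{n-1}$. Let $\Phi$ solve $(H-k^2)\Phi=0$ with $\Phi=\Phi_0$ for $r\leq1$. On $[1,2]$ we have the Bessel asymptotics
\[
\Phi_0=c_n(kr)^{(1-n)/2}\big(\cos(kr-(n-1)\pi/4)+O(k^{-1})\big),\qquad c_n>0.
\]
Also, $\Phi_0(\cdot,k)$ is analytic and nonzero for each $k$. It follows that
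\begin{equation}\label{eq:bessel}
\sup_{[1,2]}\Phi_0^2\leq C\jap k^{1-n},\qquad\int_\Rn p\,\Phi_0^2\geq C^{-1}\jap k^{1-n},\qquad k\geq0.
\end{equation}
By \eqref{eq:ode}, $\sup_{[1,2]}|\Phi-\Phi_0|\leq C\varepsilon\sup_{[1,2]}|\Phi_0|$. We can thus fix $\varepsilon>0$ so that $\int q\Phi\Phi_0\geq C^{-1}\jap k^{1-n}$ for all $k\geq0$. Define
\[
c(k):=-\int q\Phi\Big/\int q\Phi\Phi_0 .
\]
This function is continuous. It decays rapidly, because $k^{2N}\int q\Phi=\int(H^Nq)\Phi$ for every $N$.

Let $y(\cdot,k)$ be the solution for $r>0$ of
\[
(H-k^2)y=-q\big(1+c(k)\Phi_0\big),\qquad y=0\ \text{ for }r\geq2.
\]
The right side is orthogonal to $\Phi$. By Green's formula in $1<r<2$, the Wronskian of $y$ and $\Phi_0$ vanishes at $r=1$. Hence $y=d(k)\Phi_0$ for $r\leq1$, and $y(\cdot,k)\in C_c^\infty(\Rn)$. We claim that
\begin{equation}\label{eq:y}
\norm{y(\cdot,k)}_{C^j(\Rn)}\leq C_j\jap k^{-2}\quad\text{for every }j.
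\end{equation}
For $k\leq1$ this follows from continuity in $k$. For $k\geq1$, the function $y_N:=y-\sum_{i<N}k^{-2i-2}H^iq$ vanishes for $r\geq2$ and satisfies
\[
(H-k^2)y_N=-c(k)q\Phi_0-k^{-2N}H^Nq.
\]
By \eqref{eq:ode} and the equation, $\norm{y_N}_{C^j([1,2])}=O(k^{j-2N})$. This proves \eqref{eq:y} for $r\geq1$, and shows that the Cauchy data of $y$ at $r=1$ decay rapidly in $k$. Those of $\Phi_0$ are bounded below by a power of $\jap k$, by \eqref{eq:bessel} and \eqref{eq:ode} with $\varepsilon=0$. So $d(k)$ decays rapidly, and \eqref{eq:y} follows.

For $t\geq0$ set
\[
u_2:=1+\frac2\pi\int_0^\infty c(k)\Phi_0(x,k)\frac{\sin kt}k\dif k,\qquad W:=\frac2\pi\int_0^\infty y(x,k)\frac{\sin kt}k\dif k.
\]
Then $u_2$ is smooth, $\square u_2=0$ and $u_2(0,\cdot)=1$. By \eqref{eq:y}, $W\in C^1([0,\infty);C^j(\Rn))$ for all $j$, and $W$ vanishes for $t=0$ and for $r\geq2$. Since $\frac2\pi\int_0^\infty k^{-1}\sin kt\dif k=1$ for $t>0$, we have $\partial_t^2W+HW=-qu_2$ in the sense of distributions for $t>0$. By induction, this equation shows that $W$ is smooth up to $t=0$. The theorem holds with $q_1:=q$ and $u_1:=u_2+W$.
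\end{proof}

\section{Optimal observation time}\label{sec:5}

We shall use three known facts, in which $q=q(x)$ is bounded.
\begin{enumerate}
\item[(F1)] If $h\in H^2(\Omega)$ and $|\Delta h|\leq M(|h|+|\nabla h|)$, then
\[
\norm h_{H^1(\Omega)}\leq C(\Omega,M)\big(\norm h_{H^1(\partial\Omega)}+\norm{\partial_\nu h}_{L^2(\partial\Omega)}\big).
\]
This is the elliptic Carleman estimate of \cite[Section 2]{Ma} with a fixed large parameter.
\item[(F2)] Let $|x_*-\eta|>1$ and $\varphi:=\frac12|x-\eta|^2-\frac\beta2t^2$, with $\beta>0$ small. Let $z$ have finite energy for $t\geq0$, be supported near $(0,x_*)$, and satisfy $z(0,\cdot)=0$. Then, for all large $\lambda$,
\[
\int_\Rn e^{2\lambda\varphi(0,x)}|\partial_tz(0,x)|^2\dif x\leq C\int_0^\infty\!\!\int_\Rn e^{2\lambda\varphi}|(\square+q)z|^2\dif x\dif t.
\]
This is the basic estimate of the Bukhgeim--Klibanov method. See \cite[Section 2]{Ma} for $z\in H^2$; the general case follows by mollifying in $x$.
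\item[(F3)] Let $V\in H^1_{\rm loc}$ solve $(\square+q)V=0$ in $(-T,T)\times\mathcal U$, with $\mathcal U$ open, and let $V=0$ for $x$ near a point $y\in\mathcal U$. Then $V=0$ wherever $|t|+\dist_{\mathcal U}(x,y)<T$, the distance being measured along paths in $\mathcal U$. This is Tataru's theorem \cite{Ta}, in the form of \cite[Proposition 2.1]{SUa}.
\end{enumerate}

\begin{lem}\label{lem:uni}
Let $T>L_\Omega/2$, $q\in L^\infty(\Rn)$ and $f\in L^2(\Omega)$, and let $R\in C^1(\overline Q_T)$ have no zero on $\{0\}\times\Ob$. Let $V$ be the finite energy solution of
\[
(\square+q)V=f\partial_tR\ \text{ in }(0,T)\times\Rn,\qquad V(0,\cdot)=0,\quad\partial_tV(0,\cdot)=fR(0,\cdot).
\]
If $V=0$ for $x\notin\Ob$, then $f=0$.
\end{lem}

\begin{proof}
If $n=1$, place the origin at the midpoint of $\Omega$. Suppose $f\neq0$, let $x_*$ maximize $|x|$ on $\supp f$, and put $r:=|x_*|>0$. There is $y\notin\Ob$ with $|y-x_*|<T$ and $(y-x_*)\cdot x_*\geq0$. For $n=1$ take a point just beyond the nearer endpoint. For $n\geq2$, any tangent line to the sphere $|x|=r$ at $x_*$ contains such a point, because $2T>L_\Omega$.

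The odd extension of $V$ solves the homogeneous equation over $\mathcal U:=\{|x|>r\}$. From a point of $\mathcal U$ close to $x_*$, move in the direction of $x_*$ until $x\cdot x_*>r^2$, and then go straight to $y$. This path lies in $\mathcal U$, and its length is close to $|y-x_*|$. By (F3), $V$ is supported in $\{|x|\leq r\}$ near $(0,x_*)$.

Take $\eta=-2x_*/r$ in (F2). On $\{|x|\leq r\}$ the weight $\varphi$ attains its maximum $\varphi_*$ only at $(0,x_*)$. Let $z=\theta_1(t)\theta_2(x)V$, where the cutoffs have small supports and equal $1$ near $0$ and $x_*$. On the support of $[\square,\theta_1\theta_2]V$ we have $\varphi\leq\varphi_*-\delta$ for some $\delta>0$. Since $\int_0^\infty e^{-\lambda\beta t^2}\dif t\leq C\lambda^{-1/2}$, (F2) gives
\[
\int e^{2\lambda\varphi(0,x)}|\theta_2f|^2\leq C\lambda^{-1/2}\int e^{2\lambda\varphi(0,x)}|\theta_2f|^2+Ce^{2\lambda(\varphi_*-\delta)}.
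\]
Letting $\lambda\to\infty$ shows that $f=0$ near $x_*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
The Cauchy data of $a$ and $b$ on $\partial\Omega$ are the traces at $t=0$ of the lateral Cauchy data of $w$ and $\partial_tw$. So (F1) and Assumption \ref{asm} give
\begin{equation}\label{eq:ell}
\norm a_{H^1}+\norm b_{H^1}+\norm{\Delta a}_{L^2}\leq C\cD_2.
\end{equation}
By Proposition \ref{prop:ab}, \eqref{eq:ab} holds. Then \eqref{eq:w} and \eqref{eq:pos} give $\norm f_{L^2}\leq C(\cD_2+\norm f_{-3/4})$. It remains to show $\norm f_{-3/4}\leq C\cD_2$.

If this fails, there is a sequence of admissible pairs with $\delta:=\norm f_{-3/4}>0$ and $\cD_2/\delta\to0$. Let $z$ be as in \eqref{eq:z}. After passing to a subsequence:
\begin{itemize}
\item $f/\delta\to f_\infty$ weakly in $L^2(\Omega)$ and strongly in $H^{-3/4}(\Rn)$, so $f_\infty\neq0$;
\item $q_1\to q$ uniformly, and $u_2\to R$ in $C^1(\overline Q_T)$ because $m>(n+3)/2$;
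\item $z/\delta\to W$ weakly in $H^1(0,T;H^1(\Rn))\cap H^2(0,T;L^2(\Rn))$.
\end{itemize}
By \eqref{eq:z} and \eqref{eq:ell}, $(\square+q)W=f_\infty R$ in $(0,T)\times\Rn$ and $W$ has zero initial data. Also $W=0$ for $x\notin\Ob$, and $|R(0,\cdot)|\geq M^{-1}$. Lemma \ref{lem:uni} with $V=\partial_tW$ gives $f_\infty=0$, a contradiction.
\end{proof}

\begin{rem}\label{rem:T}
The time thresholds are tested by the classical wave packets, cf.~\cite{Ra}. Let $h_\lambda:=\theta e^{i\lambda\omega\cdot x}$, with $\theta\neq0$ real, smooth and supported close to a point $x_0$. By non-stationary phase, $e^{\mp it\sqrt{-\Delta}}h_\lambda$ and all its derivatives are $O(\lambda^{-\infty})$ away from $\supp\theta\pm t\omega$.

Suppose $x_0+[0,T]\omega\subset\Omega$. Take $q_1=q_2=0$ and $u_1=u_2+\re e^{-it\sqrt{-\Delta}}h_\lambda$. Then $\cD_m\to0$ and $\norm a_{H^1}\to\infty$, so \eqref{eq:main} fails for every choice of $g_*$.

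Suppose $x_0+[-T,T]\omega\subset\Omega$. Take $q_2=0$, $u_2=1$ and $q_1=-\varepsilon\re h_\lambda$, and let $u_1$ be the solution in the whole space with initial data $(1,0)$. As $\varepsilon\to0$, $w/\varepsilon$ converges smoothly to the function with zero initial data whose second time derivative is $\cos(t\sqrt{-\Delta})\re h_\lambda$. This function is $O(\lambda^{-\infty})$ near $\Sigma_T$, so \eqref{eq:Ma} fails.

For convex $\Omega$, the two cases cover all $T<L_\Omega$ and all $T<L_\Omega/2$, respectively.
\end{rem}

\end{document}
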